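# The prediction error method: sharp constants, sharp dependence on mixing, and ARMA models without identifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stamouli, Ziemann and Pappas proved that nonlinear least squares with dependent data has prediction risk at most $Cd\sigma_w^2/T+O(T^{-1-\gamma})$ for $\gamma<1/2$. We find the best constant, which is $4$ for general parameter sets and $1$ for convex ones. We also find the optimal order of the remainder and the optimal range of the dependence exponent. Our hypotheses are weaker and allow heavy tails and unbounded inputs. For ARMA models we remove identifiability altogether and determine the minimax rate, up to universal constants, for all orders and stability margins.

Throughout, $C$ and $c$ are positive universal constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

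## 1. Setting and previous results

We observe
$$Y_t=f_t(X_t,\theta_\star)+W_t,\qquad t=0,\dots,T-1 .$$
The $X_t$ take values in Euclidean spaces, and $\theta_\star$ lies in a compact set $M\subset\mathbb R^d$ with more than one point. Let $\hat\theta$ be any measurable minimizer over $M$ of $\sum_t(Y_t-f_t(X_t,\theta))^2$. Define the deterministic function
$$R(\theta)=\frac1T\sum_t\mathbb E\big(f_t(X_t,\theta)-f_t(X_t,\theta_\star)\big)^2 .$$
Then $\mathbb ER(\hat\theta)$ is the prediction error on a fresh trajectory. We abbreviate $\nabla f_t(\theta)=\nabla_\theta f_t(X_t,\theta)$ and put
$$Z_t=\nabla f_t(\theta_\star),\quad \Sigma=\frac1T\sum_t\mathbb E Z_tZ_t^\top,\quad V=\frac1T\sum_t\mathbb E\,W_t^2Z_tZ_t^\top,\quad v=\operatorname{tr}(\Sigma^+V),$$
where $\Sigma^+$ is the pseudoinverse. Samson's dependency matrix $\Gamma$ [9] is upper triangular with unit diagonal, and for $i<j$,
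$$\Gamma_{ij}^2=2\sup\big\{|\mathbb P(F\mid E)-\mathbb P(F)|:\ E\in\sigma(X_0,\dots,X_i),\ \mathbb P(E)>0,\ F\in\sigma(X_j,\dots,X_{T-1})\big\}.$$

Stamouli, Ziemann and Pappas [1] make five assumptions.

- **A1.** $\|\Gamma\|^2\le b_1T^{b_2}$ with $0\le b_2<1$.
- **A2.** $W_t$ is $\sigma_w^2$-sub-Gaussian given $X_0,\dots,X_t,W_0,\dots,W_{t-1}$.
- **A3.** $|\theta|\le B_\theta$ on $M$, $|\nabla f_t|\le L_1$, $\|\nabla^2f_t\|\le L_2$, and $\nabla^2f_t$ is uniformly Lipschitz.
- **A4.** $\Sigma\succeq\lambda_0I$ with $\lambda_0>0$.
- **A5.** $|\theta-\theta_\star|^2\le aR(\theta)$ on $M$.

We read the derivative bounds as holding on $\operatorname{conv}M$, since [1] applies them along segments. The main theorem of [1] states that, for every $\gamma\in(0,1/2)$,
$$\mathbb ER(\hat\theta)\le \frac{Cd\sigma_w^2}{T}+\frac{2L_1^2B_\theta^2+16}{T^{1+\gamma}}\tag{1}$$
after polynomial burn-in times whose degrees are of order $1/(1-b_2)$ and $1/(1-2\gamma)$. The authors leave three problems open: unbounded inputs, the growth of the burn-in with $b_2$, and relaxing A5.

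To my knowledge, (1) is the best previous bound in this setting. The closest other results are as follows.

- Ziemann, Tu, Pappas and Matni [3], improving on [2], obtain variance-dependent rates without logarithms for time-invariant classes and stationary mixing data. Zhou and Tu [4] match the central limit rate for fully observed linear systems. Both results hold up to constant factors and assume light tails.
- Spokoiny [6] gives finite-sample local expansions under exponential moment conditions. Chan and Ing [5] prove moment bounds for nonlinear least squares and an asymptotic formula for the prediction error of identifiable ARMA models.
- Dacunha-Castelle and Gassiat [7] find the limit law of the likelihood ratio for non-identifiable ARMA models. Ostrovskii [8] denoises solutions of unknown linear recurrences, a different observation model, at the minimax rate up to logarithms.

The ARMA corollary of [1] uses $X_t=(Y_0,\dots,Y_{t-1})$, and with this choice A1 fails whenever $Y_0$ is nondegenerate. Indeed, every $X_t$ with $t\ge1$ determines $Y_0$, so $\Gamma_{ij}\ge1$ for $1\le i\le j$ and $\|\Gamma\|\ge cT$. Our ARMA results do not use $\Gamma$.

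## 2. New results

### 2.1 General models

Fix $r_0$ with $|\theta-\theta_\star|\le r_0$ on $M$, and a real number $m\ge4$. We keep A5 and replace A1–A4 by the following conditions.

**(N)** For some filtration, $X_t$ is $\mathcal F_{t-1}$-measurable, $W_t$ is $\mathcal F_t$-measurable, $\mathbb E[W_t\mid\mathcal F_{t-1}]=0$ and $\mathbb E[|W_t|^5\mid\mathcal F_{t-1}]\le w^5$.

**(S)** Each $f_t$ is $C^1$ in $\theta$. There are $\Lambda_t=\Lambda_t(X_t)$ with $\|\Lambda_t\|_{L^{2m}}\le L$ such that, on $\operatorname{conv}M$, the map $\nabla f_t$ is bounded by $\Lambda_t$ and is $(\Lambda_t/r_0)$-Lipschitz.

For a matrix function $G$ on $(\operatorname{conv}M)^2$, let $\|G\|_*$ be the least $K$ such that $G$ is bounded by $K$ and is $(K/r_0)$-Lipschitz in each argument. Put $G_t(\theta,\theta')=\nabla f_t(\theta)\nabla f_t(\theta')^\top$, so that $\|G_t\|_*\le\Lambda_t^2$. Let $\mathcal X_t=\sigma(X_s:s\le t)$, which is trivial for $t<0$.

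**(D)** For some $\tau\ge1$, all $t$ and all $k\ge1$,
$$\big\|\,\|\mathbb E[G_t\mid\mathcal X_{t-k}]-\mathbb EG_t\|_*\big\|_{L^m}\le4L^2(\tau/k)^{3/2}.$$

Lemma 6 shows that under (S), **condition (D) always holds with $\tau=\|\Gamma\|$**. The corresponding quantity in [1] is $\|\Gamma\|^2$.

Put $\kappa=aL^2$. Since $R(\theta)\le L^2|\theta-\theta_\star|^2$, we have $\kappa\ge1$. For $0<r\le r_0$, call $M$ *$r$-star-shaped* if it contains the segment $[\theta_\star,\theta]$ whenever $\theta\in M$ and $|\theta-\theta_\star|<r$. Convex sets have this property with $r=r_0$. So do sets containing the ball of radius $r$ about $\theta_\star$.

**Theorem 1.** *Assume (N), (S), (D) and A5. Put*
$$\epsilon_T(r)=\frac{Cd}{T}\Big(\kappa^{3/2}w\sqrt\tau+\frac{\kappa^2\sqrt a\,w^2}{r}\Big),\qquad \pi_T=\Big(\frac{C\kappa^2\tau(d+m)}{T}\Big)^{m/2}.$$
*The following hold for every $T$.*

*(a) For arbitrary $M$, $\ \mathbb ER(\hat\theta)\le\big(2\sqrt{v/T}+\epsilon_T(r_0)\big)^2+\pi_T\sup_MR$.*

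*(b) If $M$ is $r$-star-shaped, $\ \mathbb ER(\hat\theta)\le\big(\sqrt{v/T}+\epsilon_T(r)\big)^2+\pi_T\sup_MR$.*

*(c) If $M$ contains the ball of radius $r$ about $\theta_\star$, $\ (\mathbb ER(\hat\theta))^{1/2}\ge\sqrt{v/T}-\epsilon_T(r)$.*

Thus, for interior $\theta_\star$ and constants independent of $T$,
$$\mathbb ER(\hat\theta)=v/T+O(T^{-3/2}).$$
This needs only five moments of the noise and eight of $\Lambda_t$. In the setting of [1] we obtain the following.

**Corollary 2.** *Assume A2, A5 and the bounds $B_\theta,L_1,L_2$ of A3. Put $r_0=2B_\theta$ and $\kappa=a\max(L_1,r_0L_2)^2$. Let $c_M=1$ if $M$ is $r$-star-shaped. For general $M$, let $c_M=4$ and $r=r_0$. If $0<\varepsilon\le1$ and*
$$T\ge C\varepsilon^{-2}d\kappa^3\big(\|\Gamma\|+\kappa a\sigma_w^2/r^2\big),\tag{2}$$
*then*
$$\mathbb ER(\hat\theta)\le(c_M+\varepsilon)\frac{d\sigma_w^2}{T}+4L_1^2B_\theta^2\exp\Big(-\frac{cT}{\kappa^2\|\Gamma\|}\Big).$$

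Neither A4 nor a Lipschitz Hessian is needed. If $\|\Gamma\|^2\le b_1T^{b_2}$, the dependence term in (2) requires only
$$T\ge\big(C\varepsilon^{-2}d\kappa^3\sqrt{b_1}\big)^{2/(2-b_2)} .$$
So **every $b_2<2$ is allowed**. On the range $b_2<1$ of [1], the exponent stays below $2$ instead of diverging.

**Proposition 3 (sharpness).**

*(i) Under A1–A5, the constant $4$ cannot be lowered uniformly over compact sets $M$. The constant $1$ cannot be lowered either.*

*(ii) Under A1–A5, with $\Gamma=I$ and $M$ an interval, one can have $\mathbb ER(\hat\theta)\ge d\sigma_w^2/T+cT^{-3/2}$.*

*(iii) For every $k$ dividing $T$, there is a model satisfying A2–A5 with absolute constants and $\|\Gamma\|\le k$ whose minimax risk is at least $2^{-T/k}/8$. Hence the form of the exponential term and the range $b_2<2$ are optimal.*

*(iv) Under A1–A3 alone, with $d=1$, the minimax risk can be at least $c(\log T)/T$.*

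### 2.2 ARMA models without identifiability

By Proposition 3(iv), the identifiability assumptions cannot be dropped for general models. For ARMA models they can.

Let $n=p+q\ge1$ and $0<\rho<1$. Let $M_\rho\subset\mathbb R^n$ be the set of pairs $\theta=(A,B)$ of real polynomials with $\deg A\le p$, $\deg B\le q$, $A(0)=B(0)=1$, and no zeros in $|z|<1/\rho$. With $z$ the lag operator and zero initial conditions, let
$$A_\star(z)Y=B_\star(z)W,\qquad (A_\star,B_\star)\in M_\rho .$$
As in [1], $X_t=(Y_0,\dots,Y_{t-1})$ and $f_t(X_t,\theta)=((1-A/B)Y)_t$. The $W_t$ are independent and centred, with variance $\sigma^2>0$. We take $M=M_\rho$. Common roots, nearly common roots, repeated roots and overestimated orders are all allowed.

Put $s=\min(p,q)$, $\ell=\log\frac{e}{1-\rho}$, and
$$D=p+q+\begin{cases}0,&s=0,\\ \log\ell,&s=1,\\ s\log\Big(1+\dfrac1{s(1-\rho)}\Big),&s\ge2.\end{cases}$$

**Theorem 4.** *(a) Suppose the sub-Gaussian norms satisfy $\|W_t\|_{\psi_2}\le\beta\sigma$, with $\beta\ge1$. If $x\ge0$ and $T\ge C\beta^4n(n\ell+x)/(1-\rho)$, then for every $\theta_\star\in M_\rho$,*
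$$\mathbb P\Big(R(\hat\theta)>C\beta^4\sigma^2\,\frac{D+x}{T}\Big)\le4e^{-x}.$$
*If $T\ge C\beta^4n^2\ell/(1-\rho)$, then $\mathbb ER(\hat\theta)\le C\beta^4\sigma^2D/T$.*

*(b) For Gaussian noise and all $p,q,\rho$, with the infimum over all estimators,*
$$\liminf_{T\to\infty}\ T\,\inf_{\tilde\theta}\sup_{\theta_\star\in M_\rho}\mathbb ER(\tilde\theta)\ge c\,\sigma^2D .$$

So for Gaussian noise, least squares is minimax up to a universal constant. The loss of identifiability costs nothing in the dependence on $T$. Its cost is that $D$ replaces $p+q$.

In the identifiable case we get the exact constant, with a remainder.

**Corollary 5.** *Suppose $\sup_t\mathbb EW_t^8<\infty$, $\theta_\star$ is interior to $M_\rho$, and $\theta_\star$ is the only point of $\mathbb R^n$ with $AB_\star=A_\star B$. Then $\mathbb ER(\hat\theta)=(p+q)\sigma^2/T+O(T^{-3/2})$.*

I have not optimized the powers of $\kappa$, and I do not claim that (2) is below the burn-in of [1] in every parameter regime. As in [1], the results concern global minimizers.

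## 3. Proof of Theorem 1 and Corollary 2

### 3.1 Three lemmas

**Lemma 6.** *Under (S), condition (D) holds with $\tau=\|\Gamma\|$.*

*Proof.* We may assume $i=t-k\ge0$. By definition, $\Gamma_{i'j'}\ge\Gamma_{it}$ whenever $i\le i'<j'\le t$. Split $\{i,\dots,t\}$ into two consecutive parts, each of size at least $k/2$. Every entry of the corresponding off-diagonal block of $\Gamma$ is at least $\Gamma_{it}$, so $\tau\ge k\Gamma_{it}/2$. Thus
$$\varphi:=\Gamma_{it}^2/2\le\min(1,2\tau^2/k^2).$$

The rest is Serfling's argument [13]. Let $\mu$ be the law of $X_t$ and $\mu'$ its conditional law given $\mathcal X_i$. Almost surely, $|\mu'-\mu|$ has total mass at most $2\varphi$. By Hölder's inequality,
$$\|\mathbb E[G_t\mid\mathcal X_i]-\mathbb EG_t\|_*\le\int\Lambda_t^2\,d|\mu'-\mu|\le(2\varphi)^{1-1/m}\Big(\int\Lambda_t^{2m}\,d(\mu'+\mu)\Big)^{1/m}.$$
The $L^m$ norm of the right side is at most $2\varphi^{1-1/m}L^2\le2\varphi^{3/4}L^2\le4L^2(\tau/k)^{3/2}$. ∎

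The next lemma combines chaining with the smooth-norm method for martingales [10, 11].

**Lemma 7.** *Let $I$ lie in a unit ball of an $N$-dimensional normed space. For $i\in I$, let $(D_t(i))_t$ be real martingale differences for a common filtration, with $|D_t(i)|\le E_t$ and $|D_t(i)-D_t(i')|\le E_t\|i-i'\|$. Then for $m\ge4$,*
$$\Big\|\sup_{i\in I}\Big|\sum_tD_t(i)\Big|\Big\|_{L^m}\le C\sqrt{N+m}\,\Big(\sum_t\|E_t\|_{L^m}^2\Big)^{1/2}.$$

*Proof.* First let $Q_t$ be the partial sums of martingale differences $D_t\in\mathbb R^J$. Put $\alpha=2+\log J$ and $b=\max(m,\alpha)$, so that $|x|_\infty\le|x|_\alpha\le e|x|_\infty$. The function $|x|_\alpha^m$ is $C^2$. By Hölder's inequality, its second derivative in direction $y$ is at most
$$m\big((m-\alpha)_++\alpha-1\big)|x|_\alpha^{m-2}|y|_\alpha^2\le mb\,|x|_\alpha^{m-2}|y|_\alpha^2 .$$
For $\delta>0$, put $F(\lambda)=\delta+\mathbb E|Q_{t-1}+\lambda D_t|_\alpha^m$. Then $F'(0)=0$ and $F''\le mbF^{1-2/m}\||D_t|_\alpha\|_{L^m}^2$. Hence $(F^{2/m})''\le2b\||D_t|_\alpha\|_{L^m}^2$. Integrate twice over $[0,1]$, let $\delta\to0$ and sum over $t$. This gives
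$$\Big\|\,\Big|\sum_tD_t\Big|_\infty\Big\|_{L^m}^2\le C(m+\log J)\sum_t\big\||D_t|_\infty\big\|_{L^m}^2.\tag{3}$$

Now take $2^{-j}$-nets $I_j\subset I$ with $|I_j|\le2^{(j+2)N}$ for $j\ge0$. Link each point of $I_j$ to a nearest point of $I_{j-1}$. Apply (3) to the values on $I_0$, and to the increments along the links of level $j$, whose differences are bounded by $2^{1-j}E_t$. The lemma follows by continuity, since $\sum_j2^{-j}\sqrt{m+(j+2)N}\le C\sqrt{N+m}$. ∎

Define $S(\theta)=\frac1T\sum_tW_t\nabla f_t(\theta)$, $\ \hat G=\frac1T\sum_tG_t$ and $\bar G=\mathbb E\hat G$. With all suprema over $\operatorname{conv}M$, put
$$\zeta=\sup_\theta|S(\theta)|,\qquad \omega(u)=\sup_{|\theta-\theta_\star|\le u}|S(\theta)-S(\theta_\star)|,\qquad \nu=\sup_{\theta,\theta'}\|(\hat G-\bar G)(\theta,\theta')\| .$$

**Lemma 8.** *Let $\delta_T=wL\sqrt{d/T}$. For $u>0$ and $4\le m'\le m$,*
$$\|\zeta\|_{L^5}\le C\delta_T,\qquad\|\omega(u)\|_{L^5}\le C\delta_T\,u/r_0,\qquad\|\nu\|_{L^{m'}}\le CL^2\sqrt{\tau(d+m')/T}.$$

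*Proof.* For $\zeta$, apply Lemma 7 to $W_t\langle\nabla f_t(\theta),y\rangle$, indexed by $(\theta,y)$ with $|y|\le1$. Use the norm $\max(|\theta|/r_0,|y|)$ and $E_t=2|W_t|\Lambda_t$. By (N), $\|W_t\Lambda_t\|_{L^5}\le wL$.

For $\omega(u)$, subtract the value at $\theta_\star$. Then use the norm $\max(|\theta|/u,|y|)$ and $E_t=2|W_t|\Lambda_tu/r_0$.

For $\nu$ we use McLeish's decomposition [12] on blocks of length $b=\lceil\tau\rceil$. Let $U_i$ be the sum of $G_t-\mathbb EG_t$ over the times $t<T$ in $[ib,(i+1)b)$, and let $n_i\le b$ be the number of terms. Put $\mathcal H_i=\mathcal X_{(i+1)b-1}$ and
$$D_{i,j}=\mathbb E[U_i\mid\mathcal H_{i-j}]-\mathbb E[U_i\mid\mathcal H_{i-j-1}],\qquad\text{so that}\quad U_i=\sum_{j\ge0}D_{i,j}.$$
Use (S) for $j\le1$. For $j\ge2$ use (D), where all lags exceed $(j-1)b$. This gives
$$\big\|\|D_{i,j}\|_*\big\|_{L^{m'}}\le Cn_iL^2(1+j)^{-3/2}.$$
For fixed $j$, the $D_{i,j}$ are martingale differences in $i$. Apply Lemma 7 to $y^\top D_{i,j}(\theta,\theta')y'$, with $N=4d$. Since $\sum_in_i^2\le bT$, summing over $j$ gives the claim. ∎

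### 3.2 Proof of Theorem 1

**Localization.** Put $\Delta=\hat\theta-\theta_\star$ and $\theta_\lambda=\theta_\star+\lambda\Delta$. Integrals below are over $[0,1]$. We have
$$R(\hat\theta)=\iint\Delta^\top\bar G(\theta_\lambda,\theta_{\lambda'})\Delta\,d\lambda\,d\lambda' .$$
Comparing the losses at $\hat\theta$ and $\theta_\star$ gives
$$\iint\Delta^\top\hat G(\theta_\lambda,\theta_{\lambda'})\Delta\,d\lambda\,d\lambda'\le2\int\langle S(\theta_\lambda),\Delta\rangle\,d\lambda.\tag{4}$$
With A5, this yields $(1/a-\nu)|\Delta|^2\le2\zeta|\Delta|$. So on the event $\Omega=\{a\nu\le1/2\}$,
$$|\Delta|\le U:=4a\zeta .$$
Lemma 8 and Markov's inequality give $\mathbb P(\Omega^c)\le\pi_T$.

**Notation.** Put
$$\xi=(\Sigma^+)^{1/2}S(\theta_\star),\quad x=|\Sigma^{1/2}\Delta|,\quad y=R(\hat\theta)^{1/2},\quad\eta=\nu+2L^2|\Delta|/r_0,$$
$$\mathcal E=\sqrt a\,\big(\nu U+L^2U^2/r+\omega(U)\big),$$
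where $r=r_0$ in part (a). Orthogonality of martingale differences gives $\mathbb E|\xi|^2=v/T$. Each $Z_t$ lies almost surely in the range of $\Sigma$, so $\langle S(\theta_\star),\Delta\rangle\le|\xi|x$.

When both arguments lie on $[\theta_\star,\hat\theta]$, both $\hat G$ and $\bar G$ are within $\eta$ of $\Sigma$. In particular,
$$|x^2-y^2|\le\eta|\Delta|^2,\qquad\text{and by A5,}\quad|\Delta|\le\sqrt a\,y.\tag{5}$$

**Upper bounds.** Inequality (4) gives the following with $k=2$:
$$x^2\le k|\xi|x+\big(\eta|\Delta|+k\,\omega(|\Delta|)\big)|\Delta| .\tag{6}$$
Suppose that $M$ is $r$-star-shaped and $|\Delta|<r$. Then the derivative of the loss along $\theta_\lambda$ is nonpositive at $\lambda=1$, that is,
$$\int\Delta^\top\hat G(\hat\theta,\theta_\lambda)\Delta\,d\lambda\le\langle S(\hat\theta),\Delta\rangle .$$
This gives (6) with $k=1$.

Let $\bar x=\max(x,y)$. By (5) and (6),
$$\bar x^2\le k|\xi|\bar x+2\sqrt a\,\big(\eta|\Delta|+\omega(|\Delta|)\big)\bar x .$$
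Therefore
$$y\le k|\xi|+C\mathcal E\qquad\text{on }\Omega.\tag{7}$$
If instead $|\Delta|\ge r$, then on $\Omega$ we have $y\le L|\Delta|\le LU^2/r\le\mathcal E$, because $\sqrt aL\ge1$. So in part (b), (7) holds with $k=1$ on all of $\Omega$.

**Lower bound.** In part (c), letting $\theta\to\theta_\star$ in A5 gives $\Sigma\succeq I/a$. Hence $|\xi|\le\sqrt a\,\zeta=U/(4\sqrt a)$. We claim that, on the whole probability space,
$$|\xi|\le y+C\mathcal E.\tag{8}$$

- Off $\Omega$ we have $2a\nu>1$, so $|\xi|\le\sqrt a\,\nu U\le\mathcal E$.
- On $\Omega\cap\{|\Delta|\ge r\}$ we have $U\ge r$, so $|\xi|\le LU^2/r\le\mathcal E$.
- On $\Omega\cap\{|\Delta|<r\}$ the gradient of the loss vanishes at $\hat\theta$, so $\int\hat G(\hat\theta,\theta_\lambda)\Delta\,d\lambda=S(\hat\theta)$. Thus $|\Sigma\Delta-S(\theta_\star)|\le\eta|\Delta|+\omega(|\Delta|)$, and $|\xi|\le x+C\mathcal E$. By (5), $|x-y|\le\sqrt a\,\eta|\Delta|\le C\mathcal E$.

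**The error term.** By Lemma 8, $\|U\|_{L^5}\le u_0:=Ca\delta_T$. Split according to the dyadic size of $U$, and use the Cauchy–Schwarz and Markov inequalities:
$$\begin{aligned}\mathbb E\,\omega(U)^2&\le\|\omega(u_0)\|_{L^2}^2+\sum_{j\ge0}\|\omega(2^{j+1}u_0)\|_{L^4}^2\,\mathbb P(U>2^ju_0)^{1/2}\\&\le C\Big(\frac{\delta_Tu_0}{r_0}\Big)^2\sum_{j\ge0}4^j2^{-5j/2}.\end{aligned}$$
The series converges. Consequently
$$\|\mathcal E\|_{L^2}\le C\sqrt a\,\Big(L^2\sqrt{\frac{\tau d}T}\,a\delta_T+\frac{L^2a^2\delta_T^2}{r}+\frac{a\delta_T^2}{r_0}\Big)\le\frac{Cd}T\Big(\kappa^{3/2}w\sqrt\tau+\frac{\kappa^2\sqrt a\,w^2}r\Big).$$
Take $L^2$ norms in (7) and (8), and use $\mathbb E[y^2\mathbf 1_{\Omega^c}]\le\pi_T\sup_MR$. This proves all three parts. ∎

### 3.3 Proof of Corollary 2

Assumption A2 gives (N) with $w\le C\sigma_w$. It also gives $V\preceq\sigma_w^2\Sigma$, so $v\le d\sigma_w^2$. Condition (S) holds for every $m$ with $\Lambda_t=L=\max(L_1,r_0L_2)$. By Lemma 6, (D) holds for every $m$ with $\tau=\|\Gamma\|$.

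Condition (2) makes $\epsilon_T(r)\le(\varepsilon/5)\sigma_w\sqrt{d/T}$. Let $C_*$ be the constant in $\pi_T$, and choose $m=T/(2e^2C_*\kappa^2\tau)$. By (2), $m\ge\max(d,4)$, so $\pi_T\le e^{-m}$. Finally, $\sup_MR\le4L_1^2B_\theta^2$. ∎

## 4. Proof of Proposition 3

Here and in Section 6 we use the following consequence of [17, Theorem 2.5].

**Testing bound.** *Let $J\ge2$. Suppose the laws $P_0,\dots,P_J$ have parameters pairwise at least $\delta$ apart in a pseudometric, and $\mathrm{KL}(P_j\|P_0)\le(\log J)/16$ for all $j$. Then every estimator has mean squared error at least $c\delta^2$ under some $P_j$.*

In all four examples the noise is i.i.d. $N(0,1)$.

**(i)** Let $d$ divide $T$, and let $T\ge4d$. Take $f_t(x,\theta)=\langle x,\theta\rangle$, with deterministic inputs cycling through $\sqrt d\,e_1,\dots,\sqrt d\,e_d$. Let $\theta_\star=0$ and
$$M=\{0\}\cup\big\{\theta:|\theta|=2(1-\delta)\sqrt{d/T}\big\}.$$
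Then A1–A5 hold with constants independent of $T$, and $R(\theta)=|\theta|^2$. Up to an additive constant, the average loss is $|\theta|^2-2\langle S,\theta\rangle$ with $S\sim N(0,I/T)$. Hence
$$\frac Td\,\mathbb ER(\hat\theta)=4(1-\delta)^2\,\mathbb P\big(\chi_d^2>(1-\delta)^2d\big).$$
This does not depend on $T$, and it tends to $4$ as $d\to\infty$ and then $\delta\to0$. The constant $1$ is optimal by Theorem 1(c).

**(ii)** Take $f_t(x,\theta)=x\theta$, $M=[-1,1]$, $\theta_\star=0$ and $T=2N$ large. Put $X_t=1$ for $t<N$ and $U=N^{-1/2}\sum_{t<N}W_t$. By a quantile transform, let $K\sim\mathrm{Bin}(N,1/2)$ be a nonincreasing function of $U^2$. Place $K$ ones uniformly at random among $X_N,\dots,X_{T-1}$, and set the others to zero.

These last inputs are i.i.d. Bernoulli, so $\Gamma=I$. Assumptions A1–A5 hold, and $R(\theta)=\frac34\theta^2$. The unconstrained minimizer $\tilde\theta=\sum_tX_tW_t/(N+K)$ satisfies
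$$\mathbb E\tilde\theta^2=\mathbb E\frac{NU^2+K}{(N+K)^2}=\mathbb E\frac1{N+K}+N\operatorname{Cov}\big(U^2,(N+K)^{-2}\big).$$
The first term is at least $4/(3T)$ by Jensen's inequality.

With an independent copy $(U',K')$, the covariance equals
$$\tfrac12\,\mathbb E\big[(U^2-U'^2)\big((N+K)^{-2}-(N+K')^{-2}\big)\big].$$
The integrand is nonnegative. When $U^2$ is in its top quartile and $U'^2$ in its bottom quartile, the central limit theorem gives $K'-K\ge c\sqrt N$. So the covariance is at least $cN^{-5/2}$.

Finally, $\sum_tX_tW_t$ is $T$-sub-Gaussian, so clipping $\tilde\theta$ to $M$ changes its second moment by $O(e^{-cT})$. Thus $\mathbb ER(\hat\theta)\ge1/T+cT^{-3/2}$.

**(iii)** Take $f_t(x,\theta)=x\theta$ and $M=[-1,1]$. Let the inputs be constant on blocks of length $k$, with i.i.d. Bernoulli$(1/2)$ values. Then $\Gamma$ is block diagonal with entries in $\{0,1\}$, so $\|\Gamma\|\le k$. Also $R(\theta)=(\theta-\theta_\star)^2/2$.

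With probability $2^{-T/k}$ all inputs vanish, and the data then do not depend on $\theta_\star$. On that event, the risk of any estimate, averaged over $\theta_\star=\pm1/2$, is at least $1/8$. Taking $k=T$ shows that consistency is impossible for $b_2=2$.

**(iv)** Let $\psi$ be smooth and supported in $(-\frac12,\frac12)$, with $\psi(0)=1$. For large $T$, put $J=\lfloor T^{1/7}\rfloor$, $\delta^2=(\log J)/(8T)$, $M=[0,1]$, and
$$f_t(\theta)=\sqrt2\,\delta\sum_{j=1}^J\cos(2\pi jt/T)\,\psi(J\theta-j),$$
with constant inputs. The first three derivatives are $O(\delta J^3)=o(1)$. The parameters $j/J$, $0\le j\le J$, are pairwise at least $\delta$ apart in prediction distance. Their divergences from $j=0$ are at most $T\delta^2/2=(\log J)/16$. Apply the testing bound. ∎

## 5. Proof of Theorem 4(a)

Rescale so that $\sigma=1$. In this section $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are norms on the unit circle with normalized measure, and $H^2$ is the Hardy space.

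For a power series $g=\sum g_kz^k$, let $[g]$ be the $T\times T$ lower triangular Toeplitz matrix with entries $g_{i-j}$. Then
$$[gg']=[g][g'],\qquad\|[g]\|\le\|g\|_\infty,\qquad\|[g]\|_F^2=\sum_k(T-k)_+|g_k|^2\le T\|g\|_2^2 .$$
For $\theta=(A,B)$ put
$$h_\theta=\frac{AB_\star}{A_\star B}-1 .$$
The residual vector at $\theta$ is $W+[h_\theta]W$, and $R(\theta)=\|[h_\theta]\|_F^2/T\le\|h_\theta\|_2^2$. For $h=h_{\hat\theta}$, optimality gives
$$|[h]W|^2\le2\,|W^\top[h]W|.\tag{9}$$

We will control both sides of (9) uniformly over the possible directions $h/\|h\|_2$. This requires no control of $\hat\theta-\theta_\star$.

### 5.1 Model spaces

Let $b_\alpha(z)=(z-\alpha)/(1-\bar\alpha z)$. Let $\mathcal B$ be the set of Blaschke products $\Theta=\prod_{j=1}^nb_{\alpha_j}$ with all $|\alpha_j|\le\rho$. We use the following standard facts [15].

- The space $K_\Theta=H^2\ominus\Theta H^2$ equals $\{P/\prod_j(1-\bar\alpha_jz):\deg P<n\}$.
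- The functions $e_j=\sqrt{1-|\alpha_j|^2}\,(1-\bar\alpha_jz)^{-1}\prod_{i<j}b_{\alpha_i}$ form an orthonormal basis of $K_\Theta$.
- $H^2=\bigoplus_{k\ge0}\Theta^kK_\Theta$.
- For $u\in K_\Theta$, the function $\tilde u=\Theta\bar u$ on the circle extends holomorphically to the closed disc, with $\tilde u(0)=0$.

Put $\tau_\rho=2n/(1-\rho)$.

**Lemma 9.** *If $\Theta\in\mathcal B$ and $u\in K_\Theta$, then $\|u\|_\infty^2\le\tau_\rho\|u\|_2^2$ and $\|[zu]\|_F^2\ge(T-\tau_\rho)\|u\|_2^2$.*

*Proof.* On the circle, $\sum_j|e_j|^2=|\Theta'|\le\tau_\rho$. This gives the first bound.

Differentiate $u\tilde u=\Theta|u|^2$ along the circle, multiply by $-i\bar\Theta$, and integrate. In terms of Taylor coefficients, the result is
$$\sum_kk|u_k|^2+\sum_kk|\tilde u_k|^2=\int|\Theta'||u|^2\le\tau_\rho\|u\|_2^2 .$$
The second sum is at least $\|u\|_2^2$, since $\tilde u(0)=0$. Hence $\sum_k(k+1)|u_k|^2\le\tau_\rho\|u\|_2^2$, which gives the second bound. ∎

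The next lemma is the main step. Its constant does not depend on $n$ or $\rho$. The use of Green's formula is borrowed from Wolff's proof of the corona theorem [14, Chapter VIII].

**Lemma 10.** *Let $\Theta,\Phi\in\mathcal B$ and $0<\lambda<1$. Suppose that $|\Phi|\le\lambda$ at every point of the disc where $|\Theta|\le1/2$. Then for $u\in K_\Theta$ and $k\ge1$, the projection of $u$ onto $\Phi^kK_\Phi$ has norm at most $Ck\lambda^{k-1}\|u\|_2$.*

*Proof.* Let $d\mu=\frac2\pi\log\frac1{|z|}\,dx\,dy$ on the disc. For $U$ smooth on the closed disc, Green's formula reads
$$\int_{|z|=1}U=U(0)+\int\partial\bar\partial U\,d\mu .$$
Taking $U=|f|^2$ gives $\|f'\|_{L^2(\mu)}\le\|f\|_2$ for holomorphic $f$. For a Blaschke product $\Psi$, the identity $f\Psi'=(f\Psi)'-f'\Psi$ then gives $\|f\Psi'\|_{L^2(\mu)}\le2\|f\|_2$.

Fix a smooth function $\chi:\mathbb C\to\mathbb C$ with $\chi(w)=1/w$ for $|w|\ge1/2$. Let $g\in K_\Phi$, and put $F=\Phi^kg\tilde u$ and $U=F\cdot\chi(\Theta)$. Then $U(0)=0$, and $U=\Phi^kg\bar u$ on the circle. Therefore $\langle\Phi^kg,u\rangle=\int\partial\bar\partial U\,d\mu$, where
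$$\partial\bar\partial U=F'\,\chi_{\bar w}(\Theta)\,\overline{\Theta'}+F\,\chi_{w\bar w}(\Theta)\,|\Theta'|^2 .$$
This vanishes where $|\Theta|>1/2$. Elsewhere $|\Phi|\le\lambda$, so
$$|\partial\bar\partial U|\le C\lambda^{k-1}\Big(k|g\Phi'||\tilde u\Theta'|+|g'||\tilde u\Theta'|+|g\Theta'||\tilde u'|+|g\Theta'||\tilde u\Theta'|\Big).$$
By the Cauchy–Schwarz inequality in $L^2(\mu)$,
$$|\langle\Phi^kg,u\rangle|\le C\lambda^{k-1}(4k+8)\|g\|_2\|u\|_2 .$$
Taking the supremum over unit vectors $g\in K_\Phi$ finishes the proof. ∎

We apply Lemma 10 after rounding zeros in the pseudohyperbolic distance $|b_\alpha(\alpha')|$.

**Lemma 11.** *Suppose $\Phi$ is obtained from $\Psi\in\mathcal B$ by moving each zero a pseudohyperbolic distance at most $1/2$. Then $|\Psi(z)|\le3/4$ implies $|\Phi(z)|\le\lambda_*:=e^{-7/96}$.*

*Proof.* If $|b_\alpha(\alpha')|\le1/2$, then $1-|b_{\alpha'}(z)|^2\ge\frac13(1-|b_\alpha(z)|^2)$. By Möbius invariance it suffices to check this for $\alpha=0$, where it follows from
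$$1-|b_{\alpha'}(z)|^2=\frac{(1-|z|^2)(1-|\alpha'|^2)}{|1-\bar\alpha'z|^2}.$$
Let $x_j=1-|b_{\alpha_j}(z)|^2$, where $\alpha_j$ are the zeros of $\Psi$. From $\prod_j(1-x_j)\le9/16$ we get $\sum_jx_j\ge7/16$. Hence $|\Phi(z)|^2\le\exp(-\sum_jx_j/3)\le e^{-7/48}$. ∎

### 5.2 Uniform concentration

For a finite family $\mathcal P\subset\mathcal B$, say that $\mathcal P$ *covers* $\Theta\in\mathcal B$ if some $\Phi\in\mathcal P$ satisfies $|\Phi|\le\lambda_*$ on $\{|\Theta|\le1/2\}$.

**Lemma 12.** *There is a universal $C_0$ with the following property. Let $\mathcal P$ be deterministic, let $x\ge0$, and put $m=n+\log|\mathcal P|+x$. If $T\ge C_0\beta^4\tau_\rho m$, then with probability at least $1-2e^{-x}$, every $h$ that satisfies (9) and lies in $zK_\Theta$ for some $\Theta$ covered by $\mathcal P$ obeys*
$$\|h\|_2^2\le C\beta^4m/T,\qquad\|h\|_\infty\le1/9 .$$

*Proof.* The Hanson–Wright inequality [16], in moment form, states that for a deterministic matrix $Q$,
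$$\|W^\top QW-\operatorname{tr}Q\|_{L^m}\le C\beta^2\big(\sqrt m\,\|Q\|_F+m\|Q\|\big).$$
For complex $Q$, apply it to the real and imaginary parts. Define
$$\mathcal L(u)=W^\top[zu]W,\qquad\mathcal Q(u,u')=W^\top[zu']^*[zu]W-\operatorname{tr}\big([zu']^*[zu]\big).$$
By Lemma 9, a unit vector $u\in\Phi^kK_\Phi$ has $\|[zu]\|\le\sqrt{\tau_\rho}$. It also has $\|[zu]\|_F\le\sqrt T$ and $\operatorname{tr}[zu]=0$.

Fix $k,l\ge0$. Below, suprema are over $\Phi\in\mathcal P$ and unit vectors $u\in\Phi^kK_\Phi$, $u'\in\Phi^lK_\Phi$. At the cost of a factor $2$, we may replace each unit sphere by a $1/4$-net with at most $9^{2n}$ points. This leaves at most $|\mathcal P|9^{4n}\le e^{Cm}$ random variables. The $L^m$ norm of their maximum is at most $C$ times their largest $L^m$ norm. So, uniformly in $k$ and $l$, and using $T\ge\tau_\rho m$,
$$\big\|\sup|\mathcal L(u)|\big\|_{L^m}\le C\beta^2\sqrt{Tm},\qquad\big\|\sup|\mathcal Q(u,u')|\big\|_{L^m}\le C\beta^2\sqrt{T\tau_\rho m}.\tag{10}$$

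Now let $u$ be a unit vector in $K_\Theta$ with $\Theta$ covered by $\mathcal P$. By Lemma 10, for some $\Phi\in\mathcal P$ we have $u=\sum_ku^{(k)}$ with $u^{(k)}\in\Phi^kK_\Phi$ and $\|u^{(k)}\|_2\le\gamma_k$. Here $\gamma_0=1$ and $\gamma_k=Ck\lambda_*^{k-1}$, so $\sum_k\gamma_k\le C$.

Expanding $\mathcal L(u)$ and $\mathcal Q(u,u)$ shows that (10) also holds for their suprema over all such $u$. By Markov's inequality, with probability at least $1-2e^{-m}$, all such $u$ satisfy
$$|\mathcal L(u)|\le C\beta^2\sqrt{Tm},\qquad|\mathcal Q(u,u)|\le T/4,$$
provided $C_0$ is large. Lemma 9 then gives $|[zu]W|^2\ge T-\tau_\rho-T/4\ge T/2$.

Substitute $h=\|h\|_2\,zu$ in (9). We obtain $\|h\|_2^2\le C_1\beta^4m/T$, with $C_1$ independent of $C_0$. Finally, $\|h\|_\infty^2\le\tau_\rho\|h\|_2^2\le C_1/C_0\le1/81$ for large $C_0$. ∎

### 5.3 Conclusion of the proof

Write $A=\prod_{i=1}^p(1-\alpha_iz)$ and call the $\alpha_i$ its *reciprocal roots*, allowing zeros. Do the same for $B$. For a real polynomial $Q=\prod_{i=1}^n(1-\alpha_iz)$ with all $|\alpha_i|\le\rho$, put $\Theta_Q=z^nQ(1/z)/Q(z)\in\mathcal B$.

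Let $\hat\theta=(A,B)$. The numerator of $h=(AB_\star-A_\star B)/(A_\star B)$ has degree at most $n$ and vanishes at $0$. So $h\in zK_{\Theta_{A_\star B}}$.

**Two families.** By comparing hyperbolic areas, the disc $\{|z|\le\rho\}$ contains a pseudohyperbolic $1/2$-net with at most $C/(1-\rho)$ points. By comparing hyperbolic lengths, $[-\rho,\rho]$ contains one with at most $C\ell$ points. Define two deterministic subsets of $\mathcal B$.

- The members of $\mathcal P_1$ have as zeros the $p$ reciprocal roots of $A_\star$ and any $q$ net points.
- The members of $\mathcal P_2$ have as zeros the $q$ reciprocal roots of $B_\star$ and any $p$ net points.

Repetitions are allowed. When exactly one net point is to be chosen, we use the net of the interval, because a real linear polynomial has a real reciprocal root.

The number of multisets of size $k\ge1$ from $N$ points is at most $(e(1+N/k))^k$. Hence both families satisfy $\log|\mathcal P_i|\le Cn\ell$. The family with $s$ free points satisfies $n+\log|\mathcal P_i|\le CD$.

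If $T\ge C_2\beta^4\tau_\rho(n\ell+x)$ with $C_2$ large, the events of Lemma 12 for the two families hold together with probability at least $1-4e^{-x}$. We work on their intersection.

**First pass.** By Lemma 11, $\mathcal P_1$ covers $\Theta_{A_\star B}$. If $q\le p$, this proves the tail bound. In every case it gives $\|h\|_\infty\le1/9$.

**Second pass.** On the circle $\Theta_Q=z^n\bar Q/Q$, so $\Theta_{AB_\star}/\Theta_{A_\star B}=(1+\bar h)/(1+h)$. Thus
$$|\Theta_{AB_\star}-\Theta_{A_\star B}|\le\frac{2\|h\|_\infty}{1-\|h\|_\infty}\le\frac14$$
on the circle, and in the disc by the maximum principle. Hence $|\Theta_{AB_\star}|\le3/4$ wherever $|\Theta_{A_\star B}|\le1/2$. Apply Lemma 11 to $\Psi=\Theta_{AB_\star}$, rounding the reciprocal roots of $A$. It shows that $\mathcal P_2$ also covers $\Theta_{A_\star B}$. This proves the tail bound when $p<q$.

**Expectation.** Put $x_0=T/(2C_2\beta^4\tau_\rho)$. The stated burn-in makes $x_0\ge12n\ell$, so the tail bound holds for all $x\in[0,x_0]$. Deterministically,
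$$R(\hat\theta)\le\big(1+(2/(1-\rho))^n\big)^2\le e^{4n\ell},\qquad\tau_\rho\le e^{2n\ell}.$$
Integrating the tail gives $\mathbb ER(\hat\theta)\le C\beta^4D/T+4e^{4n\ell-x_0}$. The last term equals
$$\frac{8C_2\beta^4}{T}\,\tau_\rho x_0e^{4n\ell-x_0}\le\frac{8C_2\beta^4}{T}\,x_0e^{-x_0/2}\le\frac{C\beta^4}{T}.$$
This proves Theorem 4(a). ∎

## 6. Proof of Theorem 4(b)

Again let $\sigma=1$. Call a family $u_0=0,u_1,\dots,u_J$ of bounded power series, with $J\ge2$, a *packing* if it has two properties.

1. $\|u_j\|_2\le1$, and $\|u_i-u_j\|_2\ge1/32$ for $i\ne j$.
2. For all small $\varepsilon>0$ there are $(A_j,B_j)\in M_\rho$ with $F_j:=A_j/B_j=1+\varepsilon u_j+O(\varepsilon^2)$ in the supremum norm, and $F_0=1$.

**A packing gives the lower bound $c\log J$.** Take $\varepsilon^2=(\log J)/(16T)$ with $T$ large. Under the $j$th model, $Y=[1/F_j]W$, and this matrix has unit diagonal. Hence
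$$\mathrm{KL}(P_j\|P_0)=\tfrac12\|[1/F_j-1]\|_F^2\le T\varepsilon^2=(\log J)/16 .$$
An estimate with ratio $A/B=F$ has risk
$$\frac1T\|[(F-F_j)/F_j]\|_F^2\ge\frac{\|[F-F_j]\|_F^2}{T\|F_j\|_\infty^2}\ge\frac{\|[F-F_j]\|_F^2}{4T}.$$
Moreover, $\|[F_i-F_j]\|_F/(\varepsilon\sqrt T)\to\|u_i-u_j\|_2$ as $T\to\infty$. The testing bound, in the seminorm $\|[\cdot]\|_F/\sqrt T$, gives minimax risk at least $c(\log J)/T$ for large $T$.

It remains to construct a packing for each of the two terms of $D$.

**The term $p+q$.** Let $k=\max(p,q)$. Consider the $\|\cdot\|_2$-unit ball of real polynomials of degree at most $k$ that vanish at $0$. A maximal $1/3$-separated subset containing $0$ has at least $3^k$ points. Take $(A,B)=(1+\varepsilon u,1)$ if $k=p$, and $(1,1-\varepsilon u)$ otherwise. This is a packing with $\log J\ge cn$.

For the other term we use the following observation. Suppose $u=P/B$ is real, with $P(0)=0$, $B(0)=1$ and both degrees at most $s$. If the reciprocal roots of $B$ have modulus strictly below $\rho$, then $(B+\varepsilon P,B)\in M_\rho$ for small $\varepsilon$. Its ratio is exactly $1+\varepsilon u$.

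**The case $s=1$.** We may assume that $\ell$ exceeds a large constant, since otherwise $D\le Cn$. For integers $1\le j<\operatorname{artanh}\rho$, put
$$\alpha_j=\tanh j,\qquad u_j=\frac{\sqrt{1-\alpha_j^2}\;z}{1-\alpha_jz}.$$
Then $\langle u_i,u_j\rangle=1/\cosh(i-j)$. Together with $0$, these functions form a packing with $J\ge c\ell$.

**The case $s\ge2$.** Let $N=\lfloor1/(1-\rho)\rfloor$. We may assume $N\ge16s$, since otherwise $D\le Cn$. In particular $\rho\ge1/2$. For $1\le j\le N'=\lfloor(N-1)/2\rfloor$, put
$$\phi_j=\sum_{t\ge1}\rho^{2t}\cos(2\pi jt/N)\,z^t .$$
Each $\phi_j$ is a ratio of real polynomials of degree at most two, and its denominator has reciprocal roots of modulus $\rho^2$. So the observation applies to every real combination of $k=\lfloor s/2\rfloor$ of them.

Over each period of length $N$, the squares of $\sum_jx_j\cos(2\pi jt/N)$ sum to $N|x|^2/2$. Within a period, the weights $\rho^{4t}$ vary by a factor at most $\rho^{-4N}\le2^8$. Hence, for some $\gamma>0$,
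$$\gamma|x|/16\le\Big\|\sum_jx_j\phi_j\Big\|_2\le\gamma|x|\qquad(x\in\mathbb R^{N'}).$$
The sparse Varshamov–Gilbert lemma [18, Lemma 4.10] applies because $N'\ge4k$. It gives at least $\exp(ck\log(N'/k))$ vectors in $\{0,1\}^{N'}$ with exactly $k$ ones and pairwise Hamming distance at least $k/2$. The corresponding functions $(\gamma\sqrt k)^{-1}\sum_jx_j\phi_j$, together with $0$, form a packing with
$$\log J\ge cs\log\Big(1+\frac1{s(1-\rho)}\Big).$$

In each case, the larger of the two lower bounds is at least $cD$. ∎

## 7. Proof of Corollary 5

We check the hypotheses of Theorem 1 with $m=4$. Implied constants may depend on the model but not on $T$. Condition (N) is immediate.

Fix $\rho<\rho'<\lambda<1$. Multiply $f_t$ by a smooth cutoff in $\theta$ that equals $1$ near $M_\rho$ and is compactly supported in the open set where $B$ has reciprocal roots of modulus below $\rho'$. This changes nothing on $M_\rho$. Then
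$$f_t(X_t,\theta)=\sum_{j=1}^tc_j(\theta)W_{t-j}.$$
By Cauchy's estimates, $c_j$ and its first two derivatives are $O(\lambda^j)$ uniformly on $\mathbb R^n$. Also $\sigma(X_t)=\mathcal X_t=\sigma(W_0,\dots,W_{t-1})$. So (S) holds with $\Lambda_t$ a constant multiple of $\sum_{j=1}^t\lambda^j|W_{t-j}|$.

By independence,
$$(\mathbb E[G_t\mid\mathcal X_{t-k}]-\mathbb EG_t)(\theta,\theta')=\sum_{k<i,j\le t}\nabla c_i(\theta)\nabla c_j(\theta')^\top\big(W_{t-i}W_{t-j}-\mathbb EW_{t-i}W_{t-j}\big).$$
The norm in (D) is therefore $O(\lambda^{2k})$, and (D) holds with $\tau$ independent of $T$.

For $T\ge2\tau_\rho$ and $\theta\in M_\rho$, Lemma 9 and the bound $\|A_\star B\|_\infty\le2^n$ give
$$R(\theta)\ge\tfrac12\sigma^2\|h_\theta\|_2^2\ge\tfrac12\sigma^24^{-n}\|(A-A_\star)B_\star-A_\star(B-B_\star)\|_2^2 .$$
By hypothesis, the last polynomial is an injective linear function of $\theta-\theta_\star$. So A5 holds with $a$ independent of $T$.

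Finally, $\Sigma\succeq I/a$ because $\theta_\star$ is interior, and $V=\sigma^2\Sigma$. Thus $v=n\sigma^2$, and Theorem 1(b) and (c) give the result. ∎
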